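\documentclass{amsart}
\usepackage{amssymb,mathtools}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{oprob}[thm]{Open Problem}

\newcommand{\mltt}{\textsc{mltt}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\ap}{\mathsf{ap}}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\Con}{\mathsf{Con}}
\newcommand{\Sub}{\mathsf{Sub}}
\newcommand{\Ty}{\mathsf{Ty}}
\newcommand{\Tm}{\mathsf{Tm}}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\Ne}{\mathsf{Ne}}
\newcommand{\GNe}{\mathsf{GNe}}
\newcommand{\Hd}{\mathsf{Hd}}
\newcommand{\Comp}{\mathsf{Comp}}
\newcommand{\Path}{\mathsf{Path}}
\newcommand{\Split}{\mathsf{Split}}
\newcommand{\up}{\mathsf{reflect}}
\newcommand{\down}{\mathsf{reify}}
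\newcommand{\neu}{\mathsf{ne}}
\newcommand{\pr}{\mathsf{pr}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Syn}{\mathsf{Syn}}
\newcommand{\bu}{^{\bullet}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\defeq}{\vcentcolon\equiv}

\begin{document}

\title{Idempotents without function extensionality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shulman proved that quasi-idempotents split in Martin-L\"of type theory with function extensionality, and asked whether that axiom is needed.
We show that it is.
It is consistent with Martin-L\"of type theory, including $W$-types and a cumulative hierarchy of universes, that a function has no splitting even though it is idempotent judgmentally.
The proof uses a model in which the terms of each type form a space, and an Euler characteristic that vanishes on every definable type but could not vanish on a splitting.

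In the positive direction, we remove function extensionality from Shulman's theorem for all truncated types: for every $n$, every quasi-idempotent on an $n$-type splits.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Does one need function extensionality in order to split an idempotent?
This is the first open problem at the end of Shulman's study~\cite{shulman} of idempotents in Martin-L\"of type theory (\mltt), and our purpose is to settle it.

A function $f:X\to X$ is a \emph{quasi-idempotent} when it comes with a homotopy $I:f\circ f\sim f$ and a coherence $J:\prod_{x}(\ap_f(I(x))=I(f(x)))$.
The main positive theorem of~\cite{shulman} says that under function extensionality every such $f$ splits, through the type
\begin{equation}\label{eq:limit}
\textstyle\sum_{a:\bN\to X}\prod_{n:\bN}(f(a_{n+1})=a_n).
\end{equation}
Isaev~\cite[Proposition 8.6]{isaev} has carried this construction over to indexed type theories, where it still needs extensional powers by $\bN$.
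Without extensionality, the results we know of are those of~\cite[\S3]{shulman}, largely due to Escard\'o.
They cover sets, and more generally the case in which each type $f(x)=x$ has a weakly constant endofunction.
This leaves room to hope that a better choice than~\eqref{eq:limit} would always work.

We prove the following.
\begin{enumerate}
\item No choice works in general.
It is consistent with \mltt\ that there is a function $f$ with $f(f(x))\equiv f(x)$ \emph{judgmentally} that has no splitting in any universe (Theorem~\ref{thm:main}).
In particular, adding higher coherences to $I$ and $J$ is of no help.
\item For every $n$, all quasi-idempotents on $n$-types split in plain \mltt\ (Theorem~\ref{thm:trunc}).
For each fixed $n$ the splitting type uses only $\Sigma$ and identity types.
\end{enumerate}

The motivation for (1) comes from homotopy theory.
Finite limits do not suffice to split idempotents in an $\infty$-category~\cite[\S4.4.5]{htt}, because of obstructions like Wall's~\cite{wall}.
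For instance, suppose that the homotopy groups of $X$ have Euler characteristic zero.
Long exact sequences pass this property on to anything built from $X$ by $\Sigma$ and identity types, but a retract of $X$ need not have it.

The difficulty is that \mltt\ also has function types.
If $\bN\to X$ is the infinite product of copies of $X$, then the Euler characteristic is lost, and~\eqref{eq:limit} exploits exactly this.
So we need a model in which function types are much smaller than products, but still obey their judgmental $\beta$ and $\eta$ laws.
Models refuting function extensionality are known, such as von Glehn's polynomial models~\cite{glehn}, recently analyzed by Cavallo and H\"ofer~\cite{ch}.
We need finer control of homotopy types than a refutation provides, and we obtain it from syntax.
The idea is to adjoin a whole space of constants to $X$.
A function is then a finite expression, which can be deformed in only finitely many places.

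Our tools are adapted from normalization proofs.
The computability structures below follow Coquand~\cite{coquand}, and their organization as a scone follows Bocquet, Kaposi and Sattler~\cite{bks}.
The idea of normalizing a type theory whose terms form spaces is Uemura's~\cite{uemura}; see also~\cite{chs} for gluing with homotopical predicates.
Uemura uses it to show that an initial model is discrete, whereas we compute homotopy groups in a model that is not.

After fixing terminology in \S\ref{sec:notation}, we prove (2) in \S\ref{sec:trunc}.
The rest of the paper is independent of that section.
We construct the model in \S\ref{sec:model} and a gluing construction in \S\ref{sec:comp}.
The gluing is then used three times: to describe the spaces of terms in \S\ref{sec:heads}, to compute their Euler characteristics in \S\ref{sec:balance}, and to prove consistency in \S\ref{sec:nosplit}.
For (1) our metatheory is \textsc{zfc} with inaccessible cardinals $\kappa_0<\kappa_1<\dots<\kappa_\omega$, which supply simplicial universes.
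The proofs have not been formalized.

\section{Some notation and terminology}
\label{sec:notation}

Inside type theory we use the notation of~\cite{hottbook}, so $=$ is the identity type, $\equiv$ is judgmental equality, and $g\sim h$ means $\prod_x(g(x)=h(x))$.
Paths are composed in diagrammatic order.
A homotopy $L:g\sim h$ is \emph{natural}: for $p:b=b'$ we have $\ap_g(p)\cdot L(b')=L(b)\cdot\ap_h(p)$.

As in~\cite{shulman}, a \textbf{pre-idempotent} is a pair $(f,I)$ as above, and a \textbf{quasi-idempotent} is a triple $(f,I,J)$.
A \textbf{splitting} of $f$ in the universe $U_i$ is an element $(A,r,s,H,K)$ of
\[\textstyle\Split_i(f)\defeq\sum_{A:U_i}\sum_{r:X\to A}\sum_{s:A\to X}(r\circ s\sim\id_A)\times(s\circ r\sim f).\]

For an independence result we must say exactly what \mltt\ is.
We use the algebraic presentation of~\cite{coquand}, with more type formers and a top level of types.
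A \textbf{model} is a category with families, with sorts $\Con$, $\Sub$, $\Ty$, $\Tm$, carrying the following structure, all strictly stable under substitution.
\begin{itemize}
\item Subpresheaves $\Ty_0\subseteq\Ty_1\subseteq\dots\subseteq\Ty_\omega=\Ty$, and for $i<\omega$ a type $U_i\in\Ty_{i+1}$ whose terms are identified with the elements of $\Ty_i$.
\item $\Pi$-types and $\Sigma$-types, with judgmental $\beta$ and $\eta$ laws.
\item The \textbf{inductive types} $\mathbf0$, $\mathbf1$, $A+B$, $\bN$, $W_AB$ and $\Id_A(a,b)$, with dependent eliminators into all types and their usual judgmental computation rules.
\end{itemize}
Each $\Ty_i$ is closed under these type formers.
We use the based eliminator for $\Id$, and we take the methods of eliminators to be terms of iterated $\Pi$-types.
The syntax is the initial model.
A \textbf{telescope} is a finite list of types, each in the context formed by its predecessors.

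\section{Some quasi-idempotents that split}
\label{sec:trunc}

This section takes place in \mltt, with no axioms.
Given a pre-idempotent $(f,I)$ on $X$ and a point $x:X$, put $F(x)\defeq(f(x)=x)$.
Transporting $I(x):F(f(x))$ along a path $q:f(x)=x$ defines an endofunction of $F(x)$:
\[e_x(q)\defeq q_*(I(x))=\ap_f(q)^{-1}\cdot I(x)\cdot q.\]
Our first lemma extends an argument of Escard\'o~\cite[\S3]{shulman}, in which the types $P(x)$ below are mere propositions.

\begin{lemma}\label{lem:descent}
If $e_x$ has a splitting for every $x:X$, then so does $f$.
\end{lemma}
\begin{proof}
Let $u_x:F(x)\to P(x)$ and $v_x:P(x)\to F(x)$ satisfy $u_xv_x\sim\id$ and $v_xu_x\sim e_x$.
Define $A\defeq\sum_xP(x)$, with $s(x,p)\defeq x$ and $r(x)\defeq(f(x),u_{f(x)}(I(x)))$.
Then $s(r(x))\equiv f(x)$.
To identify $r(s(x,p))$ with $(x,p)$, use the path $q\defeq v_x(p)$ in the first component.
In the second we have
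\[q_*(u_{f(x)}(I(x)))=u_x(q_*(I(x)))=u_x(e_x(v_x(p)))=u_xv_xu_xv_x(p)=p.\qedhere\]
\end{proof}

\begin{lemma}\label{lem:pre}
If $(f,I,J)$ is a quasi-idempotent, then each $e_x$ is pre-idempotent.
\end{lemma}
\begin{proof}
By $J$ and then naturality of $I$ at $q$,
\[\ap_f(e_x(q))=\ap_{f\circ f}(q)^{-1}\cdot I(f(x))\cdot\ap_f(q)=I(x).\]
Hence $e_x(e_x(q))=I(x)^{-1}\cdot I(x)\cdot e_x(q)=e_x(q)$.
\end{proof}

To iterate this we need a coherence for $e_x$, and we seem to have used up $J$.
Fortunately it comes for free on a path type.
The next lemma is a constructive relative of the classical fact that the obstruction to splitting a homotopy idempotent lies in the fundamental group~\cite{fh,dydak}.

\begin{lemma}\label{lem:comm}
Suppose $p\cdot q=q\cdot p$ for all $y:X$ and $p,q:y=y$.
Then for any pre-idempotent $(f,I)$ on $X$ there is a quasi-idempotent $(f,I',J')$.
\end{lemma}
\begin{proof}
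By commutativity, the result of conjugating a loop along a path depends only on the endpoints of that path.
Fix $x:X$.
The points $f^k(x)$ with $k\ge1$ are joined by instances of $I$, so we may identify their loop spaces by conjugation and write composition additively.
Then $\ap_f$ induces an additive operation $\phi$ on loops, and $\phi\phi\sim\phi$ by naturality of $I$.
Every equation below is an identification, constructed uniformly in $x$.

Define a loop $w(y)\defeq I(f(y))^{-1}\cdot\ap_f(I(y))$ at $f^2(y)$, and write $w_j$ for $w(f^j(x))$.
Applying the dependent function $w$ to the path $I(x)$ gives $w_2=w_1$.
With $a_{ij}\defeq\ap_{f^i}(I(f^j(x)))$ we have
\[a_{10}=a_{01}\cdot w_0,\qquad a_{11}=a_{02}\cdot w_1,\qquad a_{20}=a_{11}\cdot\ap_f(w_0).\]
Naturality of $I$ at $I(x)$ says $a_{20}\cdot a_{01}=a_{02}\cdot a_{10}$.
Substituting and cancelling gives
\[w_1+\phi w_0=w_0,\]
and applying $\phi$ to this gives $\phi w_1=0$.

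Now let $\ell(y)$ be the loop $w(f(y))-\phi w(y)$, based at $f(y)$, and put $I'(y)\defeq I(y)\cdot\ell(y)$.
Then $\phi\ell(x)=-\phi w_0$ and $\ell(f(x))=w_2-\phi w_1=w_1$.
Therefore
\[I'(f(x))^{-1}\cdot\ap_f(I'(x))=-\ell(f(x))+w_0+\phi\ell(x)=w_0-w_1-\phi w_0=0,\]
which yields $J'(x)$.
\end{proof}

\begin{thm}\label{thm:trunc}
In \mltt, for every $n\ge-2$, every quasi-idempotent on an $n$-type splits.
More generally, a quasi-idempotent $f$ splits if for each $x$ there is an $n$ such that $f(x)=x$ is an $n$-type.
\end{thm}
\begin{proof}
We prove the first statement by induction on $n$, for all types in a given universe.
An endofunction of a contractible type splits through that type.
If $X$ is an $(n+1)$-type, then $F(x)$ is an $n$-type.
It is a path type, so its loops commute by the Eckmann--Hilton argument.
Lemmas~\ref{lem:pre} and~\ref{lem:comm} make $e_x$ quasi-idempotent, so it splits by induction, and Lemma~\ref{lem:descent} splits $f$.
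For the second statement, argue in the same way, splitting each $e_x$ by the first.
\end{proof}

\section{A model whose terms form spaces}
\label{sec:model}

From now on we work in the metatheory, where $=$ is ordinary equality.

Let $\bT$ be \mltt\ extended by a type $X\in\Ty_0$, a constant $x_0:X$, and a unary operation $f$ on terms of $X$, subject to
\[f(f(x))\equiv f(x)\qquad\text{and}\qquad f(x_0)\equiv x_0.\]
We write $f$ also for $\lambda x.f(x)$.
It is a quasi-idempotent, with $I$ and $J$ given by reflexivity.
Let $\Syn$ be the initial model of $\bT$.

Our space of constants is the simplicial abelian group
\[S=\prod_{k\ge2}K(\bZ/2,k^2)\times K(\bZ/2,k^2+1).\]
We use the standard models of the factors, so that $S$ is a Kan complex with one vertex and finitely many simplices in each dimension.
Let $f_S:S\to S$ be the idempotent that keeps the factors $K(\bZ/2,k^2)$ and sends the others to zero.

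\begin{defn}
A \textbf{simplicial model} is a simplicial object $N$ in the category of models of $\bT$, with a simplicial map $c$ from $S$ to the closed terms of $X$, such that $c$ takes the vertex to $x_0$ and $f\circ c=c\circ f_S$.
A morphism $N\to N'$ is a \textbf{fibration} if, for each map $Y\to Z$ among
\begin{equation}\label{eq:three}
\Ty\to\Con,\qquad\Tm\to\Ty,\qquad\Sub\to\Con\times\Con,
\end{equation}
the induced map $Y(N)\to Y(N')\times_{Z(N')}Z(N)$ is a Kan fibration.
\end{defn}

\begin{lemma}\label{lem:M}
There is a countable simplicial model $M$ in which the maps~\eqref{eq:three} are Kan fibrations, and such that every fibration $N\to M$ has a section.
\end{lemma}
\begin{proof}
Simplicial models are the models of a countable, finitary, essentially algebraic theory.
Take a horn $\Lambda\subset\Delta^n$ and a map $Y\to Z$ from~\eqref{eq:three}.
There is a free model on an $n$-simplex of $Z$ with a lift to $Y$ over $\Lambda$, and it maps to the free model on an $n$-simplex of $Y$.
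These are countably many morphisms between finitely presented objects, and the fibrations are the morphisms with the right lifting property against them.
Use the small object argument to factor the map from the initial to the terminal simplicial model as a cell complex $0\to M$ followed by a fibration $M\to1$.
\end{proof}

The vertices of $M$ form an ordinary model $M_0$ of $\bT$, so there is a unique morphism $\Syn\to M_0$.
We use it without notation.

\section{Computability structures}
\label{sec:comp}

We describe one gluing construction, in the internal language of a presheaf topos, that applies in each of three settings.
Each has a model $\cM$, a base context $\Gamma$, and an object $\Var$ of variables.

\begin{itemize}
\item[(A)] The topos is simplicial sets, $\cM=M$, and $\Gamma$ is a fixed telescope of $M_0$.
The \emph{fibrant} families are the Kan fibrations, and $\Path_Y(y,y')$ is the fiber of $Y^{\Delta^1}\to Y\times Y$.
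The object $\Var$ is the finite set of variables of $\Gamma$.
\item[(B)] The topos is presheaves on the poset of telescopes of $M_0$, where $\Delta\le\Gamma$ if $\Delta$ extends $\Gamma$.
Here $\cM=M_0$, the base context is the current stage, restriction is weakening, and $\Var$ is the presheaf of variables.
\item[(C)] The topos is sets, $\cM=\Syn$, and $\Gamma$ is a fixed context.
The set $\Var$ is \emph{empty}.
\end{itemize}
In (B) and (C), all families count as fibrant, $\Path$ is equality, and $S$ is replaced by its single vertex.

We abbreviate
\[\Ty_i=\Ty_i(\Gamma),\quad\Tm(A)=\Tm(\Gamma,A),\quad\Ty_i[A]=\Ty_i(\Gamma.A),\quad|\Delta|=\Sub(\Gamma,\Delta).\]
These families are fibrant, since in (A) they are pullbacks of the maps~\eqref{eq:three}.

In each setting there are fibrant universes $\cU_0\subseteq\cU_1\subseteq\dots\subseteq\cU_\omega$ of $\kappa_i$-small fibrant families, with $\cU_i\in\cU_{i+1}$.
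They are closed under $\Pi$, $\Sigma$, coproducts, $\Path$ and inductive families.
These operations do not depend on $i$, and they satisfy their usual judgmental rules as strict equations.

In (A) this is the simplicial model of type theory~\cite{kl}, with $\cU_i$ the subobject of Kan fibrations in the Hofmann--Streicher universe~\cite{streicher}.
Path induction is chosen once, for $\cU_\omega$.
An inductive family there means the initial algebra in which each constructor also carries a path from its stated index to the actual one.
It is fibrant, being a transfinite iterate of a functor that preserves fibrations, as in~\cite[\S3]{bm}.
Its eliminator is structural recursion followed by path induction.
We always apply constructors with the constant path, and on these the eliminator computes strictly.

\subsection*{Neutrals and heads}
The \textbf{eliminations} are application, the two projections, and the eliminators of the inductive types; the operation $f$ is not among them.
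An elimination $E$ takes a list $\pi$ of parameters and a term $u$ of a \emph{principal type} $P_E(\pi)$, and returns a term $E(\pi,u)$ of a type $R_E(\pi,u)$.
The list $\pi$ contains all arguments except $u$, including type annotations, which range over $\Ty_\omega$.
For application, $\pi=(A,B,a)$, the principal type is $\Pi_AB$, and the result type is $B[a]$.
For the identity eliminator, $\pi=(A,a,b,C,d)$ and the principal type is $\Id_A(a,b)$.

The family $\Ne(A,t)$ of \textbf{neutrals} is the inductive family with the following constructors.
Each $x\in\Var$ gives a neutral over the corresponding term.
Each $n\in\Ne(P_E(\pi),u)$ gives a neutral
\[E(\pi,n)\in\Ne(R_E(\pi,u),E(\pi,u)).\]
Put $\Ne(A)=\sum_t\Ne(A,t)$ and $\cN=\sum_A\Ne(A)$.
Contracting the paths in the constructors gives
\begin{equation}\label{eq:N}
\textstyle\cN\simeq\Var\sqcup\coprod_E\sum_\pi\Ne(P_E(\pi)).
\end{equation}

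For $j\le\omega$, let $\Hd_j$ be the coproduct of the following objects:
\begin{itemize}
\item for each type former of level $j$, including $X$ and the $U_i$ with $i<j$, its object of argument lists, such as $\sum_{A\in\Ty_j}\Ty_j[A]$ for $\Pi$;
\item the objects $\Ne(U_i)$, for finite $i\le j$.
\end{itemize}
There is an evident map $\Hd_j\to\Ty_j$, and we write $\Hd_j(A)$ for its homotopy fiber.
If $A\in\Ty_i$ and $i\le j$, then $\Hd_i(A)\subseteq\Hd_j(A)$.

\subsection*{Goodness}
The construction has one more parameter: predicates, all called \textbf{good}, on terms, on neutrals, and on types of each level.
In (A) and (C) everything will be good.
We call a family of types good if it takes good values at the terms underlying good neutrals, and a list good if its entries are.
We require the following.
\begin{itemize}
\item[(G1)] Variables are good neutrals.
If $\pi$, $P_E(\pi)$ and $n$ are good, so is $E(\pi,n)$.
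\item[(G2)] A type former applied to good arguments of level $i$ is a good type of level $i$, and so is the term underlying a good neutral of type $U_i$.
A good type of level $i$ is good at higher levels, and if $i<\omega$ it is a good term of $U_i$.
\item[(G3)] A function is good if its values at good neutrals are good.
A term of a $\Sigma$-type is good if its projections are.
A constructor of an inductive type applied to good terms is good, where $\refl_a$ counts as applied to $a$.
The constants of $X$ are good.
\item[(G4)] Let $A$ be a good type that is inductive, or is $X$, or underlies a neutral of some $U_i$.
Then the term $u$ underlying a good neutral of type $A$ is good.
If $A=X$, so is $f(u)$.
\end{itemize}
Write $\GNe$ for the subfamily of good neutrals.

\begin{defn}
For $A\in\Ty_i$, an element of $\Comp_i(A)$ consists of a family $A\bu:\Tm(A)\to\cU_i$, maps
\[\up:\GNe(A,t)\to A\bu(t),\qquad\down:A\bu(t)\to(t\text{ is good})\]
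for all $t$, an element of $\Hd_i(A)$ called its \emph{head}, and a proof that $A$ is good at level $i$.
We denote the whole structure by $A\bu$.
\end{defn}

The family $\Comp_i$ is fibrant, and $\Comp_i(A)\subseteq\Comp_j(A)$ for $i\le j$.

\begin{prop}\label{prop:glue}
Assume \textup{(G1)--(G4)}.
There is a model $\cM\bu$ of $\bT$ with a strict morphism to $\cM$, in which:
\begin{itemize}
\item a context over $\Delta$ is a family $\Delta\bu:|\Delta|\to\cU_\omega$;
\item a substitution over $\sigma:\Delta\to\Theta$ is an element of $\prod_{\delta,\delta\bu}\Theta\bu(\sigma\delta)$;
\item a type of level $i$ over $A$ is an element $A\bu$ of $\prod_{\delta,\delta\bu}\Comp_i(A[\delta])$;
\item a term over $t$ is an element of $\prod_{\delta,\delta\bu}A\bu(\delta,\delta\bu)(t[\delta])$.
\end{itemize}
Here $\delta\in|\Delta|$ and $\delta\bu\in\Delta\bu(\delta)$.
In \textup{(B)} and \textup{(C)} we take global elements.
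In \textup{(A)} we take the simplicial sets so described, and $M\bu\to M$ is a fibration of simplicial models.
\end{prop}
\begin{proof}
Substitution acts by precomposition.
The empty context gets the singleton family, and $(\Delta.A)\bu(\delta,a)=\sum_{\delta\bu}A\bu(\delta,\delta\bu)(a)$.
All other operations will be defined pointwise in $(\delta,\delta\bu)$, so they commute strictly with substitution, and we suppress these variables.

Suppose that a family $B\in\Ty_i[A]$ comes with structures $B\bu(a,a\bu)\in\Comp_i(B[a])$ for $a\bu\in A\bu(a)$.
Then $B$ is good, since we can take $a\bu=\up(n)$ for a good neutral $n$.
The same holds for families of two variables.
So every type former below is applied to good arguments, and its result is good by (G2).
As its head we take its list of arguments, with the constant path.
It remains to give the other three components and the operations on terms.

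\emph{Functions.}
Put $(\Pi_AB)\bu(g)=\prod_{a,a\bu}B\bu(a,a\bu)(g\,a)$, with abstraction and application inherited from the ambient $\Pi$.
Define
\[\up(n)(a,a\bu)=\up_{B\bu(a,a\bu)}(\mathsf{app}((A,B,a),n)).\]
This neutral is good by (G1), because $\down(a\bu)$ shows that $a$ is good.
Given $g\bu$ and a good neutral $n$ over $a$, reifying $g\bu(a,\up(n))$ shows that $g\,a$ is good.
So $g$ is good by (G3).

\emph{Pairs.}
Put $(\Sigma_AB)\bu(p)=\sum_{a\bu\in A\bu(\pr_1p)}B\bu(\pr_1p,a\bu)(\pr_2p)$, with the ambient pairing and projections.
To reflect $n$, reflect its first projection to get $a\bu$, and then reflect its second projection in $B\bu(\pr_1p,a\bu)$.
To reify, reify both components and use (G3).

\emph{Inductive types.}
For an inductive type $D$, let $D\bu$ be the inductive family with a constructor $\neu:\GNe(D,t)\to D\bu(t)$, and one constructor over each constructor of $D$.
The latter takes the original arguments together with witnesses of their computability.
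Thus $\mathbf0\bu$ has only $\neu$, and the other constructors are
\begin{align*}
\star\bu&:\mathbf1\bu(\star),&\mathsf{inl}\bu&:A\bu(a)\to(A+B)\bu(\mathsf{inl}\,a),\\
0\bu&:\bN\bu(0),&\mathsf{inr}\bu&:B\bu(b)\to(A+B)\bu(\mathsf{inr}\,b),\\
\refl\bu&:\Id\bu(a,a\bu,\refl_a),&\mathsf{suc}\bu&:\bN\bu(m)\to\bN\bu(\mathsf{suc}\,m),
\end{align*}
\[\textstyle\mathsf{sup}\bu:\prod_{a\bu\in A\bu(a)}\big(\prod_{b,b\bu}W\bu(g\,b)\big)\to W\bu(\mathsf{sup}(a,g)).\]
Here $\Id\bu$ has parameters $(A\bu,a,a\bu)$ and indices $(b,b\bu,p)$, where $p\in\Tm(\Id_A(a,b))$.
Let $\up=\neu$, and define $\down$ by induction, using (G4) for $\neu$ and (G3) otherwise.
In the case of $\mathsf{sup}\bu$, the inductive hypothesis at reflected neutrals shows first that $g$ is good.

Define the eliminator $E\bu$ by induction on $D\bu$.
On a constructor over one of $D$, apply the computability witness of the corresponding method to the arguments and the recursive results.
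This makes the computation rules hold strictly.
On $\neu(n)$, return $\up(E(\pi,n))$ in the structure that the motive assigns to $\neu(n)$.
To see that $\pi$ is good, we use the observation above for its families, and $\down$ for its terms.
The types of the methods have computability structures by the clauses already given.

\emph{Universes.}
Put $U_i\bu(A)=\Comp_i(A)$, so that terms of $U_i$ and types of level $i$ agree in $\cM\bu$.
Reification comes from the goodness of $A$ and (G2).
For $n\in\GNe(U_i,A)$, let $\up(n)$ be the structure with family $\GNe(A,-)$, with the identity as reflection, and with head $n$ and the constant path.
Its goodness and its reification come from (G2) and (G4).
None of our clauses depends on the level, so the type formers commute with the inclusions $\Comp_i\subseteq\Comp_j$.

\emph{The type $X$.}
Let $V=S\sqcup\GNe(X)\sqcup\GNe(X)$.
Define $e:V\to\Tm(X)$ to be $c$ on the first summand.
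It sends a neutral over $u$ to $u$ on the second summand, and to $f(u)$ on the third.
Put $X\bu(t)=\sum_{v\in V}\Path(e(v),t)$.
Reflection uses the second summand and the constants use the first, both with constant paths.
Reification follows from (G3) and (G4).

Let $f_V:V\to V$ act as $f_S$ on $S$, and send both other summands identically to the third.
Then $f_Vf_V=f_V$ and $ef_V=fe$.
Define $f\bu(v,p)=(f_V(v),f\circ p)$, where in (A) we postcompose the path $p$ with $f$.
Postcomposition is strictly functorial and preserves constant paths.
Hence $f\bu f\bu=f\bu$ and $f\bu c\bu=c\bu f_S$.

Finally, in (A), the three maps that must be Kan fibrations are the families displayed in the statement for substitutions, types and terms.
Each is a product of fibrant families indexed by the fibrant family $\sum_{\delta\in|\Delta|}\Delta\bu(\delta)$, so it is fibrant.
\end{proof}

\section{The spaces of terms}
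\label{sec:heads}

In this section we work in setting (A), over any telescope $\Gamma$ of $M_0$, with everything good.
By Lemma~\ref{lem:M}, the fibration $M\bu\to M$ has a section.
It assigns a family $\Gamma\bu$ to $\Gamma$.
We construct an element of $\Gamma\bu(\id)$ by going through the variables of $\Gamma$ in order and reflecting each one.
Evaluating the section at this element gives simplicial maps
\[A\mapsto\sem A\in\Comp_i(A),\qquad t\mapsto\sem t\in\sem A(t).\]
They commute strictly with all type and term formers, and $\sem x=\up(x)$ for $x\in\Var$.

\begin{lemma}\label{lem:stable}
There is a section assigning to each $n\in\Ne(A,t)$ a path from $\sem t$ to $\up_{\sem A}(n)$.
\end{lemma}
\begin{proof}
We use the eliminator of $\Ne$.
For a variable, the path is constant.
For $E(\pi,n)$ with $n$ over $u$, consider the family of types
\[\Path\big(E\bu(\sem\pi,v),\ \up_{R_E\bu(\sem\pi,v)}(E(\pi,n))\big),\qquad v\in\sem{P_E(\pi)}(u).\]
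At $v=\up(n)$ the two endpoints are equal, by the definitions in Proposition~\ref{prop:glue}.
Transport the constant path to $v=\sem u$ along the inductive hypothesis.
Since $\sem-$ commutes with $E$ and $R_E$, this is the required path.
\end{proof}

\begin{thm}\label{thm:heads}
The following are homotopy equivalences.
\begin{enumerate}
\item The map $\Hd_j\to\Ty_j$, for each $j\le\omega$.
\item The map $\Ne(D)\sqcup\coprod_k\mathsf{Arg}_k\to\Tm(D)$, for an inductive type $D$ other than $\Id$, where $\mathsf{Arg}_k$ is the space of argument lists of the $k$th constructor.
\item The map $\Path_{\Tm(A)}(a,b)\sqcup\Ne(\Id_A(a,b))\to\Tm(\Id_A(a,b))$, which is defined fiberwise over $(A,a,b)$ and sends constant paths to $\refl$.
\item The map $e:S\sqcup\Ne(X)\sqcup\Ne(X)\to\Tm(X)$.
\item The map $\Ne(A)\to\Tm(A)$, when $A$ underlies a neutral of type $U_i$.
\end{enumerate}
\end{thm}
\begin{proof}
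A map $g:Y\to Z$ is an equivalence if there is a section $\sigma$ of its family of homotopy fibers, together with paths from $\sigma(g(y))$ to $(y,\refl)$ for all $y\in Y$.
Indeed, path induction then shows that each homotopy fiber is contractible.

For (1), let $\sigma(A)$ be the head of $\sem A$.
On a type former, the required path is constant.
On a neutral of type $U_i$, it comes from Lemma~\ref{lem:stable} and the definition of reflection for $U_i$.

For (2), case analysis on $D\bu(t)$, forgetting the computability witnesses of the arguments, gives a map to the homotopy fiber over $t$.
Let $\sigma(t)$ be the image of $\sem t$.
The required path is constant on constructors and comes from Lemma~\ref{lem:stable} on neutrals.

For (3), the same argument, uniformly in $(A,a)$, shows that
\[\textstyle1\sqcup\sum_b\Ne(\Id_A(a,b))\to\sum_b\Tm(\Id_A(a,b))\]
is an equivalence, where the point goes to $(a,\refl)$.
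Replace the point by the contractible space $\sum_b\Path(a,b)$ and pass to fibers over $b$.

For (4), take $\sigma(t)=\sem t$.
The path is constant on $S$ and comes from Lemma~\ref{lem:stable} on the second summand.
On the third summand, apply $f\bu$ to the path for the second.

For (5), Lemma~\ref{lem:stable} joins $\sem A$ to a structure whose reflection map is the identity.
So $\up:\Ne(A,t)\to\sem A(t)$ is an equivalence for every $t$.
By the same lemma, it takes every element to one joined to $\sem t$.
Hence $\Ne(A,t)$ is contractible.
\end{proof}

\section{Every definable term is balanced}
\label{sec:balance}

The homotopy groups of $S$ come in widely separated clusters, so we take an Euler characteristic of each cluster.
Using infinitely many clusters lets us ignore low dimensions, where long exact sequences behave badly.
The intervals $B_k=\{n\in\bZ: k^2-k<n\le k^2+k\}$ partition the positive integers.

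\begin{defn}
A Kan complex $Y$ is \textbf{balanced} at a vertex $y$ if there is an $m$ such that, for all sufficiently large $k$, the groups $\pi_n(Y,y)$ with $n\in B_k$ are finite, vanish when $|n-k^2|>m$, and satisfy
\[\prod_{n\in B_k}|\pi_n(Y,y)|^{(-1)^n}=1.\]
\end{defn}

This depends only on the homotopy type of the component of $y$.
Discrete spaces are balanced, and so is $S$.

\begin{lemma}\label{lem:23}
Let $Y\to Z$ be a Kan fibration of Kan complexes, and let $F$ be the fiber through a vertex $y$.
If two of $F$, $Y$, $Z$ are balanced at the corresponding vertices, so is the third.
In particular, if $Z$ is balanced at $z$, its loop space is balanced at the constant loop.
\end{lemma}
\begin{proof}
If $m$ works for two of the spaces, the long exact sequence gives finiteness and vanishing for the third with $m+1$.
For large $k$, the part of the sequence with $n\in B_k$ is then an exact sequence of finite groups that begins and ends with zeros.
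The alternating product of their orders is $1$.
\end{proof}

We now pass to setting (B).
A superscript $\Delta$ will denote a Kan complex from setting (A) over the telescope $\Delta$.
A type, term or list at stage $\Delta$ is a vertex of the corresponding complex.
A neutral at stage $\Delta$ determines a vertex of $\cN^\Delta$ by inserting constant paths.
Define goodness at stage $\Gamma$ by requiring, for every $\Delta$ extending $\Gamma$, that:
\begin{itemize}
\item for a term $t$ of type $A$, the space $\Tm^\Delta(A)$ is balanced at $t$;
\item for a neutral $n$, the space $\cN^\Delta$ is balanced at $n$;
\item for a type $A$ of level $i$, the space $\Ty_j^\Delta$ is balanced at $A$ whenever $i\le j\le\omega$.
\end{itemize}
These predicates are stable under restriction.

\begin{lemma}\label{lem:good}
This notion of goodness satisfies \textup{(G1)--(G4)}.
\end{lemma}
\begin{proof}
The hypotheses of each condition persist under extension.
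So it is enough to assume them at a stage $\Delta$ and to prove balance over $\Delta$ itself.
Variables are good by~\eqref{eq:N}, since $\Var$ is discrete.
We make two observations.

First, \emph{the space of argument lists of a type former, constructor or elimination is balanced at any good list}.
This space is a tower of Kan fibrations, with one step for each entry.
For an entry that is a type or a term, the fiber is balanced by definition.
For a family $B$ over $A$, the fiber is $\Ty_j^{\Delta.A}$.
Apply the goodness of $B$ at the stage $\Delta.A$ to the last variable.
The resulting type is $B$ itself, so this fiber is balanced at $B$.
For the motive of the identity eliminator, do the same with two variables.
Now apply Lemma~\ref{lem:23} at each step.

Second, \emph{if $A$ is good and $n$ is a good neutral of type $A$, then $\Ne^\Delta(A)$ is balanced at $n$}.
This is Lemma~\ref{lem:23} for the fibration $\cN^\Delta\to\Ty^\Delta$.

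For (G1), by~\eqref{eq:N} we must consider $\sum_\pi\Ne^\Delta(P_E(\pi))$.
Its base and fiber are balanced by the two observations.

For (G2), the assertion about type formers follows from Theorem~\ref{thm:heads}(1) and the first observation.
In particular $U_i$ is good, so the assertion about neutrals follows from Theorem~\ref{thm:heads}(1) and the second observation.
The remaining assertions hold by definition.

For (G3), the $\beta$ and $\eta$ laws give an isomorphism $\Tm^\Delta(\Pi_AB)\cong\Tm^{\Delta.A}(B)$.
It takes a function to its value at the last variable, which is good by hypothesis.
They also make $\Tm^\Delta(\Sigma_AB)$ a fibration over $\Tm^\Delta(A)$ with fibers $\Tm^\Delta(B[a])$, so Lemma~\ref{lem:23} handles pairs.
For constructors other than $\refl$, use Theorem~\ref{thm:heads}(2) and the first observation.
By Theorem~\ref{thm:heads}(3), the component of $\refl_a$ is that of the constant loop in the loop space of $\Tm^\Delta(A)$ at $a$, so Lemma~\ref{lem:23} applies again.
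By Theorem~\ref{thm:heads}(4), the component of $x_0$ is equivalent to $S$.

Lastly, (G4) follows from Theorem~\ref{thm:heads}(2)--(5) and the second observation.
\end{proof}

\begin{thm}\label{thm:balanced}
If $t$ is a term of type $A$ in a telescope $\Gamma$ of $\Syn$, then $\Tm^\Gamma(A)$ is balanced at $t$.
\end{thm}
\begin{proof}
Abstracting the variables of $\Gamma$ induces an isomorphism of spaces of terms, so we may assume that $\Gamma$ is empty.
By Lemma~\ref{lem:good} and Proposition~\ref{prop:glue} we have a model $M_0\bu$ over $M_0$.
By initiality, $\Syn\to M_0$ lifts to it.
The lift provides $A\bu\in\Comp_\omega(A)$ and $t\bu\in A\bu(t)$ at the empty stage, and $\down(t\bu)$ says that $t$ is good.
\end{proof}

\section{An idempotent that doesn't split}
\label{sec:nosplit}

An open context may well contain a splitting of $f$, for instance as a variable.
What we can exclude is a splitting that computes at the base point.

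\begin{prop}\label{prop:nocompute}
In no telescope $\Gamma$ of $\Syn$ is there a splitting $(A,r,s,H,K)$ of $f$ such that, with $a_0\defeq r(x_0)$, we have
\[s(a_0)\equiv x_0,\qquad K(x_0)\equiv\refl,\qquad H(a_0)\equiv\refl.\]
\end{prop}
\begin{proof}
Suppose there is one, and work in setting (A) over $\Gamma$.
Let $Y$ be the component of $x_0$ in $\Tm(X)$, and let $Z$ be the component of $a_0$ in $\Tm(A)$.
By Theorem~\ref{thm:heads}(4), $c:S\to Y$ is an equivalence, and it carries $f_S$ to $f$.
Application gives pointed maps $r:Y\to Z$ and $s:Z\to Y$.

By Theorem~\ref{thm:heads}(3), the map $a\mapsto H(a)$ gives a section over $Z$ of the family
\[\Path(r(s(a)),a)\sqcup\Ne(\Id_A(r(s(a)),a)).\]
It lies in the first summand at $a_0$, hence everywhere, as $Z$ is connected.
So $rs$ is homotopic to $\id_Z$.
In the same way, $K$ makes $sr$ homotopic to $f$ on $Y$.

It follows that $s_*$ is injective and $r_*$ is surjective on homotopy groups.
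Since $Y$ is simply connected, we also have $s_*r_*=f_*$.
Thus $\pi_n(Z,a_0)$ is isomorphic to the image of $f_S$ on $\pi_n(S)$.
This image is $\bZ/2$ if $n=k^2$ with $k\ge2$, and zero otherwise.
The alternating product over $B_k$ is therefore $2^{\pm1}$ for every $k\ge2$, contradicting Theorem~\ref{thm:balanced}.
\end{proof}

\begin{thm}\label{thm:main}
The theory $\bT$ remains consistent after adding the axioms $\Split_i(f)\to\mathbf0$ for all $i<\omega$.
\end{thm}
\begin{proof}
An inconsistency uses finitely many axioms.
So it is a term $t:\mathbf0$ of $\Syn$ in a telescope $\Gamma$ consisting of variables $\nu_i:\Split_i(f)\to\mathbf0$.
Apply Proposition~\ref{prop:glue} in setting (C), with base context $\Gamma$ and with everything good.
By initiality, $\Syn\bu\to\Syn$ has a section.
As $\Var$ is empty there are no neutrals.
Hence $\mathbf0\bu$ is the empty family, and $\Id\bu(b,b\bu,p)$ can be inhabited only when $b\equiv a$ and $p\equiv\refl_a$.

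We claim that $\Split_i(f)\bu(u)$ is empty for every term $u=(A,r,s,H,K)$ in context $\Gamma$.
An element would have components $(A\bu,r\bu,s\bu,H\bu,K\bu)$.
Put $a_0=r(x_0)$ and $a_0\bu=r\bu(x_0,x_0\bu)$.
Then $K\bu(x_0,x_0\bu)$ shows that $s(a_0)\equiv f(x_0)\equiv x_0$ and $K(x_0)\equiv\refl$.
Likewise $H\bu(a_0,a_0\bu)$ shows that $H(a_0)\equiv\refl$.
Proposition~\ref{prop:nocompute} rules this out.

Consequently $(\Split_i(f)\to\mathbf0)\bu(\nu_i)$ is a product over the empty set, and so is inhabited.
This gives an element of $\Gamma\bu(\id)$.
Evaluating the section on $t$ at this element produces an element of $\mathbf0\bu(t)$, which is impossible.
\end{proof}

\begin{corollary}
For each $i$, the statement that every quasi-idempotent on a type in $U_0$ has a splitting in $U_i$ is independent of \mltt.
Even its double negation is unprovable.
\end{corollary}
\begin{proof}
It is true in the set-theoretic model.
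Its negation holds in the consistent theory of Theorem~\ref{thm:main}, because $f$ is a quasi-idempotent there.
\end{proof}

\begin{rmk}
Shulman also asked for a more ``finite'' construction than~\eqref{eq:limit}.
If this means a type formed from $X$ by $\Sigma$ and identity types alone, then there is none, even under univalence.
To see this, interpret $(X,f)$ as $(S,f_S)$ in the usual simplicial model.
By Lemma~\ref{lem:23} and induction on the type, every such type is balanced at each vertex.
The computation in Proposition~\ref{prop:nocompute} shows that a splitting is not.
\end{rmk}

\section{Conclusions}
\label{sec:conclusions}

The hypothesis of function extensionality in Shulman's splitting theorem can be dropped at every finite truncation level, but not in general.
The failure has nothing to do with coherence, since it occurs for a judgmental idempotent.
Its source is that intensional function types do not supply the infinite limits needed to get around a finiteness obstruction.
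Two questions suggest themselves.

\begin{oprob}
Our counterexample lives on a postulated type.
Is there a closed quasi-idempotent of plain \mltt\ that has no closed splitting?
\end{oprob}

\begin{oprob}
Cavallo and H\"ofer~\cite{ch} show that categorical univalence does not imply function extensionality.
Does it imply that quasi-idempotents split?
\end{oprob}

\end{document}
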